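# A logarithmic form of Widmer's criterion, and the Northcott property of anticyclotomic towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Widmer proved that the union of a tower of number fields has the Northcott property if the logarithmic relative root discriminant of each step is large compared with the degree $m$ of the step. We prove a stronger criterion. For central steps, which include all steps inside an abelian extension of a number field, it replaces $m$ by $\log m$, and this order is optimal. We also prove a complementary criterion using Frobenius elements. It shows that anticyclotomic $\mathbb Z_\ell$-extensions of imaginary quadratic fields have the Northcott property. It also decides the property for every finitely ramified, virtually abelian Galois extension of $\mathbb Q$.

## 1. Introduction

Let $h$ be the absolute logarithmic Weil height. A field $L\subseteq\overline{\mathbb Q}$ has the *Northcott property* (N) if, for every $T$, it has only finitely many elements with $h\le T$. For an extension $M/F$ of number fields with relative discriminant $D_{M/F}$, put
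$$\Delta(M/F)=\frac{\log N_{F/\mathbb Q}(D_{M/F})}{[M:\mathbb Q]}.$$
This is the logarithm of the quotient of the root discriminants. Throughout, $K$ is a number field.

### 1.1. Known results

Silverman [Si] showed that if $M=F(\alpha)$ has degree $m$ over $F$, then
$$\Delta(M/F)\le 2(m-1)h(\alpha)+\log m. \tag{1}$$
From this, Widmer [W1, Theorem 3] deduced that the union of a tower of number fields $K_0\subsetneq K_1\subsetneq\cdots$ has (N) if
$$\inf_{K_{i-1}\subsetneq M\subseteq K_i}\frac{\Delta(M/K_{i-1})}{[M:K_{i-1}]}\longrightarrow\infty. \tag{2}$$
He later refined this [W2, Theorem 8]. An extension $L/K$ has (N) if, for each $X$, only finitely many number fields $K\subseteq M\subseteq L$ satisfy
$$\sup_{F/K\text{ finite}}\frac{\Delta(MF/F)}{[MF:F]}\le X. \tag{3}$$
The refinement contains the theorem of Bombieri and Zannier [BZ, Theorem 1] that abelian extensions of $K$ of bounded exponent have (N).

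The other known criterion is local. For a Galois extension $E/\mathbb Q$, Bombieri and Zannier [BZ, Theorem 2] proved
$$\liminf_{\alpha\in E}h(\alpha)\ge\frac12\sum_p\frac{\log p}{e_p(p^{f_p}+1)}. \tag{4}$$
Here $p$ runs over the primes of finite local degree, with ramification index $e_p$ and residue degree $f_p$. Checcoli and Fehm [CF1, CF2] showed that this sum can diverge for infinite extensions to which neither of Widmer's criteria applies.

Recent work concerns the compositum $K^{(d)}$ of all extensions of degree at most $d$. The preprint [P] announces (N) for $K^{(d)}$, while the later paper [MTWY] treats that question as open and proves (N) for certain subrings and subfields. We use neither. Our examples have Galois groups of infinite exponent, so they lie in no $K^{(d)}$.

### 1.2. The improved discriminant criterion

Let $c(M/F)$ be the least degree $[k:\mathbb Q]$ of a subfield $k\subseteq F$ such that $M/k$ is Galois and $\operatorname{Gal}(M/F)$ is central in $\operatorname{Gal}(M/k)$. Put $c(M/F)=\infty$ if there is no such field, that is, if $M/F$ is not abelian.

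Our first result replaces the linear dependence on $m$ in (1) by a logarithmic one, at the price of a worse dependence on the height.

**Theorem 1.** *Let $M=F(\alpha)$ be abelian of degree $m\ge2$ over a number field $F$. Put $c=c(M/F)$ and $B=2e^{2h(\alpha)}$. Then*
$$\Delta(M/F)\le 3B^{2c}(\log B)\log m.$$

So an abelian number field with a generator of bounded height has root discriminant polynomial in its degree. Inequality (1) gives only an exponential bound.

For any extension $M/F$ of degree $m\ge2$, define
$$\lambda(M/F)=\min\{\,m,\ c(M/F)!\,\log m\,\}.$$

**Theorem 2 (main theorem).**

*(a) The union of a tower of number fields $K_0\subsetneq K_1\subsetneq\cdots$ has (N) if*
$$\inf_{K_{i-1}\subsetneq M\subseteq K_i}\frac{\Delta(M/K_{i-1})}{\lambda(M/K_{i-1})}\longrightarrow\infty.$$

*(b) An algebraic extension $L/K$ has (N) if, for each $X$, only finitely many number fields $K\subsetneq M\subseteq L$ satisfy*
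$$\sup_{F/K\text{ finite},\ M\not\subseteq F}\frac{\Delta(MF/F)}{\lambda(MF/F)}\le X.$$

Since $\lambda\le m$, this contains both of Widmer's criteria.

Suppose each $K_i/K_0$ is Galois with $\operatorname{Gal}(K_i/K_{i-1})$ central. This holds for every tower in an abelian extension of $K_0$, and every infinite pronilpotent extension of $K_0$ is the union of such a tower. Then $c\le[K_0:\mathbb Q]$ at each step. In the notation of [W1], the exponent improves as follows:
$$\frac1{[M:K_0]\,[M:K_{i-1}]}\qquad\text{becomes}\qquad\frac1{[M:K_0]\,\log[M:K_{i-1}]}.$$
Section 3 shows that the logarithm is optimal and that the improvement is strict.

**Corollary 3.** *Let $L/K$ be abelian, with all ramification indices $e_{\mathfrak p}$ finite. If $e_{\mathfrak p}=(N\mathfrak p)^{o(1)}$ as $N\mathfrak p\to\infty$, then $L$ has (N).*

The corresponding consequence of (1) requires $e_{\mathfrak p}=o(\log N\mathfrak p)$.

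### 1.3. A criterion from Frobenius elements

The discriminants in a $\mathbb Z_\ell$-extension grow too slowly even for Theorem 2. Our second criterion reaches such fields.

Let $E/\mathbb Q$ be Galois with group $G$, and let $w\mid p$ be a place of $E$. Call $\sigma\in G$ a *Frobenius element at $w$* if $|\sigma x-x^p|_w<1$ whenever $|x|_w\le1$. Call $p$ *balanced* if the following three conditions hold:

- the ramification index $e_p$ is finite;
- some Frobenius element above $p$ has a finite conjugacy class $C_p$;
- some nonempty product of elements of $C_p$, with repetitions allowed, equals $1$.

**Theorem 4.** *Let $P$ be a finite set of balanced primes with $\sum_{p\in P,\ C_p\ne\{1\}}1/p\le1/3$. If $E$ has infinitely many elements of height at most $T$, then*
$$T\ge\frac3{64}\sum_{p\in P}\frac{\log p}{e_p\,|C_p|\,p}.$$

Unlike (4), this bound does not involve the residue degrees. If the sum in (4) diverges, then so does its part with $f_p=1$, and for those primes we may take $C_p=\{1\}$. Hence Theorem 4 contains the Bombieri–Zannier criterion for (N).

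Combining the two methods gives the following.

**Theorem 5.** *Let $L/K$ be abelian. Let $P$ be a set of primes that split completely in $K$, with $\sum_{p\in P}(\log p)/p=\infty$. Suppose that for $p\in P$:*

1. *the ramification indices of $L/K$ above $p$ are finite, and are $p^{o(1)}$ as $p\to\infty$;*
2. *the product $\prod_{\mathfrak p\mid p}\sigma_{\mathfrak p}$ of Frobenius elements has finite order in $\operatorname{Gal}(L/K)$.*

*Then $L$ has (N).*

As the inertia groups are finite, condition 2 does not depend on the choice of the $\sigma_{\mathfrak p}$. It holds, for instance, if the local degrees above $p$ are finite.

**Corollary 6.**

*(a) Let $L/\mathbb Q$ be Galois, unramified outside finitely many primes, and abelian over some number field. Then $L$ has (N) if and only if there is no prime $\ell$ for which $L$ contains the cyclotomic $\mathbb Z_\ell$-extension of $\mathbb Q$.*

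*(b) The anticyclotomic $\mathbb Z_\ell$-extension of any imaginary quadratic field has (N).*

*(c) For every prime $\ell$, a number field with $r_2$ complex places has a $\mathbb Z_\ell^{r_2}$-extension with (N).*

I know of no earlier example of a $\mathbb Z_\ell$-extension with (N).

**Sources of ideas.** Lemma 7 is Silverman's argument. Combining central Galois elements with the product formula goes back to Amoroso and Dvornicich [AD], and the use of Frobenius congruences for heights goes back to Dobrowolski [Do]. The near-orthogonality in Section 2 is a standard random coding argument. Section 4 uses an elementary form of Siu's inequality, and the determinant method of Bombieri–Pila, Heath-Brown and Salberger.

## 2. Proof of Theorem 1

For a place $w$ of a number field $M$, let $|\cdot|_w$ extend the usual absolute value on $\mathbb Q$, and put $n_w=[M_w:\mathbb Q_w]/[M:\mathbb Q]$. Set
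$$\|x\|_w=\begin{cases}\max(1,|x|_w)&w\text{ finite},\\ (1+|x|_w^2)^{1/2}&w\text{ infinite},\end{cases}\qquad h_2(x)=\sum_w n_w\log\|x\|_w.$$
Then $2h_2(x)\le 2h(x)+\log2$. In particular, every conjugate of $\alpha$ has $2h_2\le\log B$.

**Lemma 7.** *Let $\beta_1,\dots,\beta_r\in M$. Suppose the products $\beta_S=\prod_{j\in S}\beta_j$, for $S\subseteq\{1,\dots,r\}$, span $M$ over $F$. Then $\Delta(M/F)\le2\sum_jh_2(\beta_j)$.*

*Proof.* The fractional ideal $\mathfrak a=\prod_j(\mathcal O_M+\beta_j\mathcal O_M)$ contains every $\beta_S$, and
$$-\log N\mathfrak a=[M:\mathbb Q]\sum_j\sum_{w\nmid\infty}n_w\log\|\beta_j\|_w.$$
Let $\delta\in F^\times$ be the discriminant of an $F$-basis chosen among the $\beta_S$. Then $\delta\in N_{M/F}(\mathfrak a)^2D_{M/F}$. To see this, localize at a prime of $F$, so that $\mathfrak a$ becomes principal, and divide the basis by a generator.

Taking norms and applying Hadamard's inequality at each embedding of $F$ gives
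$$(N\mathfrak a)^2N_{F/\mathbb Q}(D_{M/F})\le|N_{F/\mathbb Q}\delta|\le\prod_{\rho:M\to\mathbb C}\sum_S|\rho\beta_S|^2=\prod_\rho\prod_j(1+|\rho\beta_j|^2).$$
Take logarithms and divide by $[M:\mathbb Q]$. ∎

For any extension $M=F(\alpha)$ of degree $m$, the choice $\beta_1=\dots=\beta_{m-1}=\alpha$ gives
$$\Delta(M/F)\le(m-1)\log B. \tag{5}$$
We now show that, in the situation of Theorem 1, logarithmically many conjugates of $\alpha$ suffice.

Choose $k$ of degree $c$ as in the definition of $c(M/F)$. Put $A=\operatorname{Gal}(M/k)$ and $G=\operatorname{Gal}(M/F)$, and regard $M$ as a subfield of $\mathbb C$.

**Separation of conjugates.** The chordal distance
$$d_w(x,y)=\frac{|x-y|_w}{\|x\|_w\|y\|_w}$$
is at most $1$. Write $d$ for the same distance on $\mathbb C$. For distinct $x,y\in G\alpha$, the product formula gives
$$\sum_wn_w\log\frac1{d_w(x,y)}=h_2(x)+h_2(y)\le\log B.$$
All terms are nonnegative, and the elements of $A$ make up a proportion $1/c$ of the complex embeddings of $M$. So the mean of $-\log d(\tau x,\tau y)$ over $\tau\in A$ is at most $c\log B$. By the inequality of arithmetic and geometric means,
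$$\frac1{|A|}\sum_{\tau\in A}d(\tau x,\tau y)^2\ge B^{-2c}. \tag{6}$$

**Nearly orthogonal vectors.** For $z\in\mathbb C$, let $u(z)=(1,z)/\sqrt{1+|z|^2}$, a unit vector in $\mathbb C^2$. Lagrange's identity says
$$|\langle u(z),u(z')\rangle|^2=1-d(z,z')^2.$$
Let $r=\lceil2B^{2c}\log m\rceil$. Since $B\ge2$ and $m\ge2$, we have $r\le3B^{2c}\log m$. Choose $\tau_1,\dots,\tau_r\in A$ independently and uniformly at random, and form the unit vectors
$$U_g=u(\tau_1g\alpha)\otimes\cdots\otimes u(\tau_rg\alpha)\qquad(g\in G).$$
The numbers $g\alpha$ are distinct. By (6) and independence,
$$\mathbb E\sum_{g\ne g'}|\langle U_g,U_{g'}\rangle|^2\le m(m-1)(1-B^{-2c})^r<1.$$
Fix $\tau_1,\dots,\tau_r$ for which the sum is less than $1$. The Gram matrix of the $U_g$ then differs from the identity by a matrix of Hilbert–Schmidt norm less than $1$. It is therefore invertible, and the $U_g$ are linearly independent.

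**Conclusion.** Put $\beta_j=\tau_j\alpha$. Since $G$ is central in $A$, we have $\tau_jg\alpha=g\beta_j$. Hence $U_g$ is a nonzero multiple of the vector $(g\beta_S)_S$. The matrix $(g\beta_S)_{g,S}$ thus has rank $m$, so the $\beta_S$ span $M$ over $F$. Lemma 7 gives $\Delta(M/F)\le r\log B$, which proves Theorem 1. ∎

## 3. The discriminant criterion and its sharpness

**Proof of Theorem 2.** Fix $T\ge0$ and put $B=2e^{2T}$. Since $B^{2c}/c!\le e^{B^2}$, Theorem 1 and (5) together give
$$\frac{\Delta(F(\alpha)/F)}{\lambda(F(\alpha)/F)}\le3e^{B^2}\log B \tag{7}$$
for every number field $F$ and every $\alpha\notin F$ with $h(\alpha)\le T$.

For (a), let $\alpha\in K_i\setminus K_{i-1}$ have height at most $T$. Then (7) with $F=K_{i-1}$ bounds $i$ in terms of $T$.

For (b), (7) shows that the fields $K(\alpha)$ with $\alpha\in L$ and $h(\alpha)\le T$ are finite in number.

In both cases the elements of height at most $T$ lie in one number field, so they are finite in number by Northcott's theorem. ∎

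Recall that a prime $\mathfrak P$ with ramification index $e$ divides the different with exponent between $e-1$ and $e-1+v_{\mathfrak P}(e)$ [Ne, III.2.6]. Consequently, if $K\subseteq F\subsetneq M$ and every prime of $F$ above a prime $\mathfrak p$ of $K$ is totally ramified in $M$, then
$$\Delta(M/F)\ge\frac{\log N\mathfrak p}{2[K:\mathbb Q]}. \tag{8}$$

**Lemma 8.** *Given $K$ and $T$, there is $\varepsilon>0$ with the following property. If $K(\alpha)/K$ is abelian and $h(\alpha)\le T$, then every prime $\mathfrak p$ that ramifies in $K(\alpha)/K$ has ramification index at least $(N\mathfrak p)^\varepsilon$.*

*Proof.* Let $e\ge2$ be the ramification index, and let $F$ be the inertia field of $\mathfrak p$ in $M=K(\alpha)$. Put $n=[K:\mathbb Q]$ and $B=2e^{2T}$, where the latter $e$ is the base of the logarithm. Then $[M:F]=e$ and $c(M/F)\le n$. By (8) and Theorem 1,
$$\log N\mathfrak p\le6nB^{2n}(\log B)\log[M:F].\qquad∎$$

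**Proof of Corollary 3.** Let $L_T$ be generated over $K$ by the elements of $L$ of height at most $T$. By Lemma 8, only finitely many primes ramify in $L_T/K$. Their inertia groups are finite, so they generate a finite subgroup of the abelian group $\operatorname{Gal}(L_T/K)$. The fixed field of this subgroup lies in the narrow Hilbert class field of $K$. Hence $L_T$ is a number field, and Northcott's theorem applies. ∎

**The logarithm is optimal.** Let $\psi$ be a positive function with $\psi(m)=o(\log m)$. Let $p_i$ be the $i$-th odd prime and $K_i=\mathbb Q(\zeta_{p_1\cdots p_i})$. Every intermediate step has $c=1$, and (8) gives
$$\inf_M\frac{\Delta(M/K_{i-1})}{\psi([M:K_{i-1}])}\ge\frac{\log p_i}{2\max_{2\le m<p_i}\psi(m)}\longrightarrow\infty.$$
The union contains infinitely many roots of unity. So $\log m$ cannot be replaced by $\psi(m)$, even for abelian extensions of $\mathbb Q$.

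**Some restriction on the steps is needed.** As in [W1], let $K_i=K_{i-1}(p_i^{1/d_i})$, where now $p_i$ is an increasing sequence of odd primes, $p_i$ is unramified in $K_{i-1}$, and $d_i=\lceil\log p_i\rceil$. The generators have height at most $1$. The same computation shows that, for arbitrary steps, $m$ cannot be replaced by any function that is $o(m)$.

**The improvement is strict.** For all large primes $q$, choose distinct primes $p_q\equiv1\pmod q$ with $\sqrt q\le\log p_q\le q$. They exist by the Siegel–Walfisz theorem. Let $F_q\subset\mathbb Q(\zeta_{p_q})$ be the subfield of degree $q$, and let $L_0$ be the compositum of the $F_q$.

Adjoining the $F_q$ one at a time gives steps of prime degree with $\Delta\ge\sqrt q/2$ and $\lambda=\log q$. So $L_0$ has (N) by Theorem 2(a).

On the other hand, if $F\not\supseteq F_q$, then $FF_q/F$ has degree $q$ and is tamely ramified, and only above $p_q$. Hence $\Delta(FF_q/F)\le\log p_q\le q$. For any base field $K$, the infinitely many fields $M=KF_q$ therefore satisfy (3) with $X=1$. Thus Widmer's refined criterion does not apply, and neither does (2).

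Finally, $L_0\mathbb Q^{(2)}$ has $e_p=O((\log p)^2)$, so it has (N) by Corollary 3. Widmer's criteria fail for it for the same reason. The sum in (4) converges for it, because every $f_p\ge2$.

## 4. Proof of Theorem 4

Let $\alpha_1,\alpha_2,\dots\in E$ be distinct, of height at most $T$. We construct a nonzero determinant of monomials in their conjugates that is small at places above every $p\in P$.

### Step 1. Group theory

*There is a finite nonempty set $I\subseteq G$ such that, for all $\gamma\in I$ and $p\in P$, some $\sigma\in C_p$ has $\sigma\gamma\in I$.*

Indeed, write $s_t\cdots s_1=1$ with $s_j\in C_p$. Let $I_p$ be the set of all conjugates of the partial products $s_j\cdots s_1$, for $1\le j\le t$. This set is finite and has the required property for $p$. Conjugation-invariant subsets of $G$ commute as sets, so the product set $I=\prod_pI_p$ has the property for every $p$.

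Let $k$ be the fixed field of the centralizer of $\bigcup_{p\in P}C_p$. It is a finite Galois extension of $\mathbb Q$. For $\sigma\in C_p$, let $S_p(\sigma)$ be the set of places $v\mid p$ of $k$ such that $\sigma$ is a Frobenius element at some place of $E$ above $v$. Since $\operatorname{Gal}(E/k)$ centralizes $\sigma$, it is then a Frobenius element at every place above $v$.

The sets $S_p(\sigma)$ cover the places of $k$ above $p$, and $G$ permutes them transitively. Hence
$$\sum_{v\in S_p(\sigma)}n_v\ge\frac1{|C_p|}. \tag{9}$$

### Step 2. A generic point

The ring $k[x_\gamma:\gamma\in I]$ is countable. After passing to a subsequence, we may assume that each polynomial in it is either zero at $(\gamma\alpha_n)_{\gamma\in I}$ for all large $n$, or nonzero there for all large $n$. The polynomials of the first kind form a prime ideal. It is finitely generated, so after discarding finitely many $n$ they vanish for all $n$.

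Let $\mathcal F=k(\xi_\gamma:\gamma\in I)$ be the fraction field of the quotient ring. Each $\xi_\gamma$ is transcendental over $k$, since the $\alpha_n$ are distinct. Choose a subfield $\mathcal F_0\supseteq k$ over which $\mathcal F$ has transcendence degree one. For $\xi\in\mathcal F$, let $\deg\xi$ be the degree of its polar divisor in the function field $\mathcal F/\mathcal F_0$.

Fix $\gamma\in I$ for which $\deg\xi_\gamma$ is **maximal**. This degree is positive, because the $\xi_\gamma$ generate $\mathcal F$. For each $p\in P$, choose $\sigma_p\in C_p$ with $\sigma_p\gamma\in I$.

Let $p_1,\dots,p_r$ be the primes in $P$ with $C_p\ne\{1\}$. Put $i(p_i)=i$, and $i(p)=0$ for the other $p\in P$. Define
$$\xi_0=\xi_\gamma,\qquad\xi_i=\xi_{\sigma_{p_i}\gamma},\qquad z_n=(\gamma\alpha_n,\ \sigma_{p_1}\gamma\alpha_n,\dots,\sigma_{p_r}\gamma\alpha_n).$$
Then
$$\deg\xi_i\le\deg\xi_0\quad\text{for all }i. \tag{10}$$

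Let $\mathcal Z\subseteq E^{r+1}$ be the set of all $\operatorname{Gal}(E/k)$-conjugates of the $z_n$. It has three properties:

- A polynomial over $k$ vanishes on $\mathcal Z$ if and only if it vanishes at $(\xi_0,\dots,\xi_r)$.
- All coordinates of points of $\mathcal Z$ have height at most $T$.
- Every $y=(y_0,\dots,y_r)\in\mathcal Z$ satisfies $y_{i(p)}=\sigma_py_0$ for all $p\in P$.

### Step 3. Hilbert polynomials

Grade $\mathcal O_k[X_0,Y_0,\dots,X_r,Y_r]$ by $\mathbb Z^{r+1}$, giving $X_i$ and $Y_i$ the $i$-th unit vector $\boldsymbol\epsilon_i$ as degree. Let $R$ be its quotient by the ideal generated by the multihomogeneous forms that vanish at $(X_i,Y_i)=(\xi_i,1)$.

The graded piece $R_{\mathbf d}$ is a finitely generated torsion-free $\mathcal O_k$-module. Its rank is $H(\mathbf d)=\dim_kW_{\mathbf d}$, where $W_{\mathbf d}\subseteq\mathcal F$ is the $k$-span of the monomials of degree at most $d_i$ in each $\xi_i$.

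We use a standard fact. Let $A$ be a finitely generated multigraded module over $\kappa[X_0,Y_0,\dots,X_r,Y_r]$, where $\kappa$ is a field, and let $\widetilde A$ be the associated sheaf on $(\mathbb P^1_\kappa)^{r+1}$. Then $\chi(\widetilde A(\mathbf d))$ is a polynomial in $\mathbf d$ of degree at most one in each variable, and it equals $\dim A_{\mathbf d}$ when all $d_i$ are large. Both assertions follow from a finite multigraded free resolution.

Let $s\ge1$ be the total degree of this Hilbert polynomial for $R\otimes k$, and let $Q$ be its homogeneous part of degree $s$.

If $\dim A_{\mathbf d}\le H(\mathbf d)$ for all $\mathbf d$, then the Hilbert polynomial of $A$ has total degree at most $s$. Write $Q_A$ for its part of degree $s$. For a positive rational vector $\mathbf u$,
$$Q_A(\mathbf u)=\lim_{D\to\infty}D^{-s}\dim A_{D\mathbf u},$$
where $D\mathbf u$ is kept integral. So $Q_A\ge0$ on the closed positive orthant. Each coefficient of $Q_A$ is its value at a vector of zeros and ones. Hence **$Q_A$ is multilinear with nonnegative coefficients**, and so is $Q$.

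Put $\mathbf a=(1,1/p_1,\dots,1/p_r)$, and write $|\mathbf d|=\sum_id_i$. Then $|\mathbf a|\le4/3$ and $Q(\mathbf a)>0$. We claim that
$$\partial_0Q(\mathbf a)\ge\tfrac34Q(\mathbf a). \tag{11}$$

Let $\mathbf d$ have positive entries. Choose $|\mathbf d|+1$ distinct values $b\in k$ such that no zero of $\xi_0-b$ is a pole of any $\xi_i$; this excludes only finitely many $b$. Each subspace $(\xi_0-b)W_{\mathbf d-\boldsymbol\epsilon_0}$ has codimension $H(\mathbf d)-H(\mathbf d-\boldsymbol\epsilon_0)$ in $W_{\mathbf d}$.

A nonzero element of all these subspaces would have a zero divisor of degree at least $(|\mathbf d|+1)\deg\xi_0$. By (10), its polar divisor has degree at most $|\mathbf d|\deg\xi_0$. So the subspaces intersect in zero, and
$$H(\mathbf d)\le(|\mathbf d|+1)\bigl(H(\mathbf d)-H(\mathbf d-\boldsymbol\epsilon_0)\bigr).$$
Taking $\mathbf d=D\mathbf a$ with $D\to\infty$ gives $Q(\mathbf a)\le|\mathbf a|\,\partial_0Q(\mathbf a)$. This proves (11).

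### Step 4. Reduction above $p$

From now on, $D\to\infty$ through multiples of $2\prod_{p\in P}p$. Fix $p\in P$ and a place $v\mid p$ of $k$, with residue field $\kappa$. Put
$$i=i(p),\qquad g=X_iY_0^p-Y_iX_0^p,\qquad j=\frac D{2p},\qquad\overline R=R\otimes\kappa.$$
Since $R_{\mathbf d}$ is projective, $\dim\overline R_{\mathbf d}=H(\mathbf d)$. We claim that
$$\dim(g^j\overline R)_{D\mathbf a}\ge\left(\tfrac18-o(1)\right)H(D\mathbf a). \tag{12}$$

Let $A\subseteq\overline R$ be the ideal of elements killed by a power of $g$, and let $A'=\overline R/A$. Then $Q=Q_A+Q_{A'}$.

On the subscheme $g=0$, the morphisms $(X_i:Y_i)$ and $(X_0^p:Y_0^p)$ to $\mathbb P^1$ coincide. So $\mathcal O(\boldsymbol\epsilon_i)\cong\mathcal O(p\boldsymbol\epsilon_0)$ there. The module $A$ has a finite filtration whose quotients are killed by $g$. Its Hilbert polynomial is therefore invariant under translation by $\boldsymbol\epsilon_i-p\boldsymbol\epsilon_0$, and so
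$$\partial_iQ_A=p\,\partial_0Q_A.$$

If $i=0$, this gives $\partial_0Q_A=0$. If $i\ne0$, it gives $\partial_0\partial_iQ_A=0$, so no monomial of $Q_A$ contains both variables. In that case
$$Q_A(\mathbf a)\ge\partial_0Q_A(\mathbf a)+p^{-1}\partial_iQ_A(\mathbf a)=2\,\partial_0Q_A(\mathbf a).$$
In both cases $\partial_0Q_A(\mathbf a)\le\frac12Q_A(\mathbf a)$. Also $\partial_0Q_{A'}(\mathbf a)\le Q_{A'}(\mathbf a)$. By (11),
$$\tfrac34Q(\mathbf a)\le\tfrac12Q_A(\mathbf a)+Q_{A'}(\mathbf a)=\tfrac12Q(\mathbf a)+\tfrac12Q_{A'}(\mathbf a).$$
Hence $Q_{A'}(\mathbf a)\ge\frac12Q(\mathbf a)$.

Multiplication by $g$ is injective on $A'$. So the left side of (12) is at least $\dim A'_{D\mathbf u}$, where
$$\mathbf u=\mathbf a-\tfrac12\boldsymbol\epsilon_0-\tfrac1{2p}\boldsymbol\epsilon_i.$$
If $i\ne0$, then $\mathbf u$ is obtained from $\mathbf a$ by halving two coordinates. If $i=0$, one coordinate is multiplied by a factor of at least $1/4$. Thus $Q_{A'}(\mathbf u)\ge\frac14Q_{A'}(\mathbf a)\ge\frac18Q(\mathbf a)$, which proves (12).

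### Step 5. The determinant

Put $\mathbf d=D\mathbf a$ and $H=H(\mathbf d)$. Choose monomials $\mu_1,\dots,\mu_H$ that give a basis of $W_{\mathbf d}$.

Consider the $E$-span of the vectors $(\mu_1(y),\dots,\mu_H(y))$ for $y\in\mathcal Z$. It is stable under $\operatorname{Gal}(E/k)$, so it is defined over $k$. No nonzero linear form over $k$ vanishes on it, so it equals $E^H$. Hence there are $y^{(1)},\dots,y^{(H)}\in\mathcal Z$ with
$$\delta=\det\bigl(\mu_l(y^{(b)})\bigr)_{l,b}\ne0.$$

Work in a finite extension of $k$ inside $E$ that contains these points. For each of its places $w$, put
$$\Pi_w=\prod_{b=1}^H\prod_{i=0}^r\max(1,|y_i^{(b)}|_w)^{d_i}.$$
Then $\sum_wn_w\log\Pi_w\le\frac43HDT$. Expanding the determinant gives $|\delta|_w\le H!\,\Pi_w$ at infinite places and $|\delta|_w\le\Pi_w$ at finite places.

Now let $w$ lie above $v\in S_p(\sigma_p)$, and use the notation of Step 4. For $y\in\mathcal Z$,
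$$|g(y)|_w=|\sigma_py_0-y_0^p|_w\le p^{-1/e_p}\max(1,|y_0|_w)^p\max(1,|y_i|_w).$$
This is the Frobenius congruence, applied to $y_0$ if $|y_0|_w\le1$ and to $1/y_0$ otherwise.

Let $\mathcal O_v$ be the local ring of $k$ at $v$. By (12) and Nakayama's lemma, the free module $R_{\mathbf d}\otimes\mathcal O_v$ has a basis $f_1,\dots,f_H$ of which at least $(\frac18-o(1))H$ members are multiples of $g^j$. The $\mu_l$ are $\mathcal O_v$-linear combinations of this basis. Therefore
$$\log|\delta|_w\le\log\bigl|\det\bigl(f_l(y^{(b)})\bigr)\bigr|_w\le\log\Pi_w-\left(\tfrac18-o(1)\right)H\,\frac D{2p}\,\frac{\log p}{e_p}.$$

The product formula and (9) now give
$$0\le\log H!+\frac43HDT-\left(\frac1{16}-o(1)\right)HD\sum_{p\in P}\frac{\log p}{e_p|C_p|\,p}.$$
Since $H=O(D^s)$, we have $\log H!=o(HD)$. Dividing by $HD$ and letting $D\to\infty$ proves Theorem 4. ∎

## 5. Applications to abelian extensions

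**Proof of Theorem 5.** Fix $T$, and let $L_T$ be generated over $K$ by the elements of $L$ of height at most $T$. By Lemma 8 and condition 1, all large $p\in P$ are unramified in $L_T$.

Let $E$ and $K'$ be the Galois closures over $\mathbb Q$ of $L_T$ and $K$. Then $E/K'$ is abelian. Each large $p\in P$ is unramified in $E$ and splits completely in $K'$. Its Frobenius class $C_p$ consists of the Artin symbols $\sigma_{\mathfrak q}\in\operatorname{Gal}(E/K')$ of the primes $\mathfrak q\mid p$ of $K'$. So $|C_p|\le[K':\mathbb Q]$.

The product $\theta=\prod_{\mathfrak q\mid p}\sigma_{\mathfrak q}$ is central in $\operatorname{Gal}(E/\mathbb Q)$. On $L_T$ it acts as $(\prod_{\mathfrak p\mid p}\sigma_{\mathfrak p})^{[K':K]}$. By condition 2, a positive power of $\theta$ fixes $L_T$ pointwise. Being central, this power also fixes every conjugate of $L_T$, so it equals $1$. Thus all large $p\in P$ are balanced in $E$.

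Choose $U>\frac{64}3[K':\mathbb Q]\,T$. For any $X\ge2$, divergence gives a finite set $P_0\subseteq P$ of primes exceeding $X$ with
$$U\le\sum_{p\in P_0}\frac{\log p}p\le U+1.$$
For large $X$, these primes are balanced and $\sum_{p\in P_0}1/p\le(U+1)/\log X\le1/3$. By Theorem 4, $E$ has only finitely many elements of height at most $T$. Hence so does $L$. ∎

**Proof of Corollary 6.** (a) Suppose $L$ contains the cyclotomic $\mathbb Z_\ell$-extension of $\mathbb Q$. Then $L(\zeta_{2\ell})$ contains infinitely many roots of unity. Property (N) is preserved by finite extensions [DZ, Theorem 2.1], so $L$ does not have (N).

Conversely, suppose $L$ contains no such extension, and let $G=\operatorname{Gal}(L/\mathbb Q)$. By the Kronecker–Weber theorem, $G^{\mathrm{ab}}$ is a quotient of $\prod_{\ell\in S}\mathbb Z_\ell^\times$ for a finite set $S$. Any infinite quotient of this group has some $\mathbb Z_\ell$ as a quotient. Hence $G^{\mathrm{ab}}$ is finite.

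Choose a finite Galois extension $K/\mathbb Q$ inside $L$ with $L/K$ abelian. Let $P$ be the set of primes that are unramified in $L$ and split completely in $K$. By Chebotarev's theorem, $\sum_{p\in P}(\log p)/p=\infty$. For $p\in P$, the product $\prod_{\mathfrak p\mid p}\sigma_{\mathfrak p}$ is the image of $\sigma_{\mathfrak p}$ under the transfer $G^{\mathrm{ab}}\to\operatorname{Gal}(L/K)$. So it has finite order, and Theorem 5 applies.

(b) This extension is finitely ramified. Its Galois group over $\mathbb Q$ is $\mathbb Z_\ell\rtimes\{\pm1\}$, which has finite abelianization. Apply (a).

(c) The compositum $\widetilde K$ of all $\mathbb Z_\ell$-extensions of $K$ is unramified outside $\ell$, and its Galois group is $\mathbb Z_\ell^d$ with $d\ge r_2+1$ [Wa, §13.1]. By Artin reciprocity, the Artin symbol of $p\mathcal O_K$, for $p\ne\ell$, lies in the image of the diagonal subgroup $\mathbb Z_\ell^\times\subseteq\prod_{\mathfrak l\mid\ell}K_{\mathfrak l}^\times$. This image has rank at most one, so it is trivial in some quotient $\mathbb Z_\ell^{r_2}$ of $\operatorname{Gal}(\widetilde K/K)$. Theorem 5 applies to the corresponding subfield. ∎

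**The fields in (b) escape the earlier criteria.** Their finite layers $M$ are Galois over $\mathbb Q$ and unramified outside a fixed finite set $S$. The upper bound for the different recalled in Section 3 gives
$$\Delta(MF/F)\le\log[MF:F]+\sum_{p\in S}\log p.$$
So the suprema in (3) stay bounded.

The sum in (4) also converges. Primes inert in $K$ have $f_p\ge2$. Split primes $p\ne\ell$ have infinite residue degree, because if $\pi$ generates a power of a prime $\mathfrak p\mid p$, then $\pi/\bar\pi$ is not a root of unity.
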